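\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}
\renewcommand{\labelenumi}{\textup{(\arabic{enumi})}}

\title{\textbf{$\tau$-tilting finite Schur algebras by a dimension count}}
\author{Claude}
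\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, computer-free proof of the theorem of Aoki and Wang which completed the classification of $\tau$-tilting finite Schur algebras. All the finite cases are treated in the same way: we count linear equations at the branch vertex of the quiver, and find that a module of large dimension has a non-scalar endomorphism. This also gives explicit bounds for the composition multiplicities of bricks, and recovers the classification of $\tau$-tilting finite blocks of $S(2,r)$.
\end{abstract}

\section{Introduction}

Fix an algebraically closed field $\F$ of characteristic $p>0$. For positive integers $n$ and $r$, the symmetric group $G_r$ permutes the factors of $(\F^n)^{\otimes r}$, and the centralizer
\[
S(n,r):=\End_{\F G_r}\bigl((\F^n)^{\otimes r}\bigr)
\]
is the \emph{Schur algebra}. Its modules are the homogeneous polynomial representations of $\mathrm{GL}_n(\F)$ of degree $r$; see \cite{Green}.

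Adachi, Iyama and Reiten \cite{AIR} extended classical tilting theory by introducing $\tau$-tilting modules. Following Demonet, Iyama and Jasso \cite{DIJ}, an algebra with only finitely many basic $\tau$-tilting modules up to isomorphism is said to be \emph{$\tau$-tilting finite}. Wang \cite{W} decided which Schur algebras have this property, apart from four groups of cases. These were settled by Aoki and Wang, and our aim is to give a simpler proof of their result.

\begin{maintheorem}[{\cite[Theorem 1]{AW}}]\label{thm:main}
The following statements hold.
\begin{enumerate}
\item In characteristic $2$, the algebra $S(2,r)$ is $\tau$-tilting finite for $r\in\{8,17,19\}$.
\item In characteristic $2$, the algebra $S(3,4)$ is $\tau$-tilting finite.
\item In characteristic $2$, every $S(n,5)$ with $n\geqslant5$ is $\tau$-tilting infinite.
\item In characteristic $p\geqslant5$, every $S(2,r)$ with $p^2\leqslant r\leqslant p^2+p-1$ is $\tau$-tilting finite.
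\end{enumerate}
\end{maintheorem}

Earlier descriptions of blocks \cite{DEMN,EH1,W,Xi} reduce the four statements to bound quiver algebras called $\cL_5$, $\cM_4$, $\cN_5$ and $\cD_{p+1}$, respectively. The difficulty lies in proving finiteness. In \cite{AW}, the algebras $\cL_5$ and $\cM_4$ are handled by a computer, which lists their $1656$ and $152$ two-term silting complexes. The family $\cD_m$ is handled by an induction over auxiliary symmetric algebras. That induction uses sign decomposition, its compatibility with tilting mutation, and the work of Adachi and Aoki \cite{AA} on symmetric algebras with radical cube zero.

We replace both arguments by two lemmas of linear algebra. Recall that a \emph{brick} is a non-zero module all of whose endomorphisms are scalars. Schroll and Treffinger \cite{ST} showed that an algebra whose bricks have bounded length is $\tau$-tilting finite. Thus nothing has to be enumerated, and the following estimate is enough.

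\begin{maintheorem}\label{thm:bound}
A simple module occurs at most six times as a composition factor of a brick over an algebra in Theorem \ref{thm:main} (1) or (2), and at most twice for an algebra in Theorem \ref{thm:main} (4).
\end{maintheorem}

The idea is as follows. The quivers of $\cL_5$, $\cM_4$ and $\cD_m$ are doubled stars with three arms. Suppose that a brick has a space $V$ of dimension $d>0$ at the center. An endomorphism of $V$ extends along an arm as soon as it preserves a certain chain of subspaces and commutes with one square-zero map. Counting the equations imposed by the three arms leaves a space of solutions of dimension at least $d^2/40$ for $\cL_5$ and $\cM_4$, and at least $d/2$ for $\cD_m$. All solutions are scalars, so $d\leqslant6$ and $d\leqslant2$, respectively. The method does not give the numbers of support $\tau$-tilting modules tabulated in \cite{AW}.

Several ingredients have precedents. The count is a version of Tits' argument for Gabriel's theorem (see \cite{BGP}), and the passage between arms and flags is classical for quivers without relations (see \cite{MWZ}). The closest recent work that we know is that of Wang \cite{W2}, who studies bricks over a one-point extension by comparing the dimension of an endomorphism ring with that of a Grassmannian. The first step of Lemma \ref{lem:arm} refines the familiar observation that the top and socle of a non-simple brick have no common summand, which is used in Ringel's examples of wild $\tau$-tilting finite algebras (see \cite{J}). For the infinite cases we claim no new idea: we only make the obstructions of \cite{AW,W} explicit.

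Section 2 collects the quoted results and proves the two lemmas. Section 3 applies them to the four algebras, proves Theorems \ref{thm:main} and \ref{thm:bound}, and ends with the blocks of $S(2,r)$.

\section{Preliminaries}

Algebras and modules are finite-dimensional over $\F$. We identify a right module $M$ over a bound quiver algebra $\F Q/I$ with a representation of $Q$, and write $M_v$ for its space at a vertex $v$. An arrow and its action on $M$ are denoted by the same letter. Linear maps act on the right, so that both paths and maps are composed from left to right. The preimage of a subspace $Y$ under a map $a$ is written $Ya^{-1}$.

\subsection{$\tau$-tilting theory}

We need only the following two general facts.

\begin{proposition}\label{prop:brick}
Let $A$ be an algebra.
\begin{enumerate}
\item \textup{\cite[Theorem 4.2]{DIJ}} $A$ is $\tau$-tilting finite if and only if it has finitely many bricks up to isomorphism.
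\item \textup{\cite[Theorem 1.1]{ST}} If the bricks of $A$ have bounded length, then $A$ is $\tau$-tilting finite.
\end{enumerate}
\end{proposition}

The reason for (2) is that a $\tau$-tilting infinite algebra has infinitely many $c$-vectors, and each of them has a non-zero integer multiple which is the dimension vector of a brick.

A brick over a quotient of $A$ is a brick over $A$, and every brick belongs to one block. Moreover, \emph{a central element of the radical of $A$ annihilates every brick}, since it acts as a nilpotent scalar. This is the form in which we use the reduction of Eisele, Janssens and Raedschelders \cite{EJR}.

\subsection{Arms}

Let $A=\F Q/I$. An \emph{arm} of length $k\geqslant1$ at a vertex $v$ is a full subquiver
\[
\xymatrix@C=1.2cm{
v\ar@<0.5ex>[r]^{a_1}&
w_1\ar@<0.5ex>[l]^{b_1}\ar@<0.5ex>[r]^{a_2}&
\cdots\ar@<0.5ex>[l]^{b_2}\ar@<0.5ex>[r]^{a_k}&
w_k\ar@<0.5ex>[l]^{b_k}}
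\]
such that no other arrow of $Q$ meets $w_1,\ldots,w_k$. We say that an endomorphism of $M_v$ \emph{extends along the arm} if it is the component at $v$ of an endomorphism of the restriction of $M$ to this subquiver. We consider modules on which
\begin{equation}\label{eq:arm}
b_ta_t=0\quad(1\leqslant t\leqslant k),\qquad a_tb_t=0\quad(2\leqslant t\leqslant k).
\end{equation}
Put $a:=a_1$ and $b:=b_1$. The map $ab$ may be non-zero, but
\begin{equation}\label{eq:between}
\im ab\subseteq\im b\subseteq\ker a\subseteq\ker ab.
\end{equation}

\begin{lemma}\label{lem:arm}
Let $M$ be a brick satisfying \eqref{eq:arm}, with $V:=M_v\neq0$. Then $\dim M_{w_t}\leqslant\dim V$ for all $t$, and there is a chain of $2^k-1$ subspaces of $V$, not necessarily distinct, with the following properties.
\begin{enumerate}
\item Every term is contained in $\im b$ or contains $\ker a$, and the middle term equals $\im b$ or $\ker a$.
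\item Every endomorphism of $V$ which preserves the chain and commutes with $ab$ extends along the arm.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $W:=M_{w_1}$. If $W=0$, then the indecomposable module $M$ vanishes at every $w_t$, and the zero chain will do. Let $W\neq0$ and $\ell:=2^{k-1}$. There is a chain
\[
0=Y_0\subseteq Y_1\subseteq\cdots\subseteq Y_{\ell-1}\subseteq Y_\ell=W
\]
such that every endomorphism of $W$ preserving it extends to $w_2,\ldots,w_k$. This is trivial for $k=1$. For $k>1$ it holds by induction on $k$, because $a_2b_2=0$. The induction also gives $\dim M_{w_t}\leqslant\dim W$.

Let $i$ be minimal with $Va+Y_i=W$. We claim that $b$ is injective on $Y_i$. Otherwise $i>0$, and there is a non-zero map $\theta\colon W\to Y_i\cap\ker b$ which kills $Va+Y_{i-1}$. It preserves every $Y_j$, so it extends to $w_2,\ldots,w_k$. As $a\theta=0$ and $\theta b=0$, it extends further, by zero, to all of $M$. We obtain a non-zero endomorphism which kills $V$, and this is impossible for a brick. Hence $b$ embeds $Y_i$ in $\ker a$, and
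\[
\dim W\leqslant\dim Va+\dim\ker a=\dim V.
\]

Set $C:=\ker a$ if $i<\ell$, and $C:=\im b$ if $i=\ell$. The chain
\[
Y_1b\subseteq\cdots\subseteq Y_{\ell-1}b\subseteq C\subseteq Y_1a^{-1}\subseteq\cdots\subseteq Y_{\ell-1}a^{-1}
\]
satisfies (1). Suppose that $\varphi\in\End_\F(V)$ preserves it and commutes with $ab$. Then $\varphi$ preserves $Y_ib$ and $\ker a$; for $i=\ell$, note that $b$ is injective and so $\ker a=\ker ab$. We may therefore define endomorphisms $\psi$ of $Va$ and of $Y_i$ by
\[
(xa)\psi=x\varphi a\quad(x\in V),\qquad (w\psi)b=wb\varphi\quad(w\in Y_i).
\]
If $w=xa\in Y_i$, then $x\varphi a\in Y_i$ and $(x\varphi a)b=xab\varphi=wb\varphi$. So the two definitions agree on $Va\cap Y_i$, and give an endomorphism $\psi$ of $W$. We have $a\psi=\varphi a$. The equality $\psi b=b\varphi$ holds on $Y_i$ by definition, and on $Va$ because $\varphi$ commutes with $ab$.

Finally, $\psi$ preserves each $Y_j$. For $j\leqslant i$ this is because $\varphi$ preserves $Y_jb$, and for $j>i$ it is because $Y_j=Y_i+(Y_ja^{-1})a$. Thus $\psi$ extends to $w_2,\ldots,w_k$, which proves (2).
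\end{proof}

\begin{corollary}\label{cor:star}
Suppose that $Q$ is a union of arms at $v$, and that a brick $M$ satisfies \eqref{eq:arm} on each of them. Then $\dim M_w\leqslant\max\{1,\dim M_v\}$ for every vertex $w$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:arm} we may assume $M_v=0$, so that $M$ is supported on one arm. Let $u$ be the vertex of the support nearest to $v$. The lemma, applied at $u$, gives $\dim M_w\leqslant\dim M_u$, and a chain in $M_u$ such that all endomorphisms preserving it extend to $M$. (Take the empty chain if $u$ is the end of the arm.) In a suitable basis these include all upper triangular matrices, so $\dim M_u=1$.
\end{proof}

\subsection{Counting linear conditions}

Let $V$ be a vector space of dimension $d$, and $E$ a linear subspace of $\End_\F(V)$. The \emph{cost} of a linear condition on $E$ is the codimension in $E$ of its space of solutions. Note that a map commuting with $z\in\End_\F(V)$ preserves $\im z$ and $\ker z$.

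\begin{lemma}\label{lem:count}
The following estimates hold.
\begin{enumerate}
\item Suppose that $E$ preserves subspaces $P$ and $R$, and that $P\subseteq X\subseteq R$. Then preserving $X$ costs at most $\dim(X/P)\dim(R/X)\leqslant\frac14(\dim R/P)^2$.
\item Suppose that $E$ preserves a subspace $J$, and that $z\in\End_\F(V)$ has rank $s$ and satisfies $\im z\subseteq J\subseteq\ker z$. Then commuting with $z$ costs at most $s(d-s)$.
\item In the situation of (2), let $\im z\subseteq C\subseteq\ker z$ and $c:=\dim C$. Then commuting with $z$ and preserving $C$ together cost at most $c(d-c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The condition is the vanishing of the induced map $X/P\to R/X$.

(2) For $\varphi\in E$, the commutator $\varphi z-z\varphi$ kills $J$, has image in $J$, and sends $\ker z$ into $\im z$. So it lies in the kernel of the surjection
\[
\Hom_\F(V/J,J)\longrightarrow\Hom_\F(\ker z/J,\,J/\im z).
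\]
With $j:=\dim J$, this kernel has dimension $(d-j)j-(d-s-j)(j-s)=s(d-s)$.

(3) Use (2), and then (1) with $P=\im z$ and $R=\ker z$. The total is at most $s(d-s)+(c-s)(d-s-c)=c(d-c)$.
\end{proof}

\subsection{Schur algebras}

For $n\geqslant r$, the algebra $S(n,r)$ is Morita equivalent to $S(r,r)$ \cite[Section 6.5]{Green}. The simple $S(2,r)$-modules correspond to the partitions $(\lambda_1,\lambda_2)$ of $r$. We label them by $h:=\lambda_1-\lambda_2+1$, so that $1\leqslant h\leqslant r+1$ and $h\equiv r+1\pmod 2$.

\begin{proposition}\label{prop:S2r}
Over a fixed field $\F$, the following statements hold.
\begin{enumerate}
\item \textup{\cite{Donkin}} Two labels $h,h'$ lie in the same block of $S(2,r)$ if and only if they have the same $p$-adic valuation $e$ and $h'\equiv\pm h\pmod{2p^{e+1}}$.
\item \textup{\cite{E}} $S(2,r)$ is a quotient of $S(2,r+2)$. The corresponding functor on modules is tensoring with the determinant, so it preserves labels.
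\item \textup{\cite[Theorem 13]{EH1}} The Morita class of a block of $S(2,r)$ depends only on its number of simple modules, and not on $r$.
\end{enumerate}
\end{proposition}

By (3), we may write $\cB_k$ for the basic algebra of such a block with $k$ simple modules. By (1) and (2), lowering $r$ in steps of two removes the labels of a block one at a time, and the remaining labels still form a block. Hence
\begin{equation}\label{eq:quotient}
\cB_k\text{ is a quotient of }\cB_m\text{ whenever }k\leqslant m.
\end{equation}
Neither the sum nor the difference of two distinct integers in an interval $(tp,(t+1)p]$, $t\in\mathbb Z$, is divisible by $2p$. So a block has at most one label in each such interval, and
\begin{equation}\label{eq:size}
\text{a block of $S(2,r)$ with $r<mp$ has at most $m$ simple modules.}
\end{equation}

\section{Main results}

\subsection{Some blocks of Schur algebras}

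We keep the notation of \cite{AW} for the algebras and their arrows.

\begin{definition}
The algebras $\cM_4$, $\cL_5$, $\cN_5$ and $\cD_m$ $(m\geqslant4)$ are given by the following quivers and relations.
\begin{gather*}
\cM_4:\quad\vcenter{\xymatrix@C=1.1cm@R=0.7cm{
1\ar@<0.5ex>[r]^{\alpha_1}&2\ar@<0.5ex>[l]^{\beta_1}\ar@<0.5ex>[r]^{\alpha_2}\ar@<0.5ex>[d]^{\alpha_3}&3\ar@<0.5ex>[l]^{\beta_2}\\
&4\ar@<0.5ex>[u]^{\beta_3}&}}\\
\alpha_1\beta_1,\ \beta_3\alpha_3,\ \alpha_1\alpha_2,\ \beta_2\beta_1,\ \alpha_1\alpha_3\beta_3,\ \alpha_3\beta_3\beta_1,\ \beta_1\alpha_1-\alpha_2\beta_2.
\end{gather*}
\begin{gather*}
\cL_5:\quad\vcenter{\xymatrix@C=1.1cm@R=0.7cm{
1\ar@<0.5ex>[r]^{\alpha_1}&2\ar@<0.5ex>[l]^{\beta_1}\ar@<0.5ex>[r]^{\alpha_2}\ar@<0.5ex>[d]^{\alpha_4}&4\ar@<0.5ex>[l]^{\beta_2}\ar@<0.5ex>[r]^{\alpha_3}&5\ar@<0.5ex>[l]^{\beta_3}\\
&3\ar@<0.5ex>[u]^{\beta_4}&&}}\\
\alpha_1\beta_1,\ \beta_2\alpha_2,\ \beta_3\alpha_3,\ \beta_4\alpha_4,\ \alpha_1\alpha_4,\ \beta_4\beta_1,\ \beta_4\alpha_2\beta_2,\ \alpha_2\beta_2\alpha_4,\ \alpha_1\alpha_2\alpha_3,\ \beta_3\beta_2\beta_1,\\
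\beta_1\alpha_1\alpha_2-\alpha_2\alpha_3\beta_3,\ \ \beta_2\beta_1\alpha_1-\alpha_3\beta_3\beta_2,\ \ \alpha_2\beta_2\beta_1\alpha_1-\beta_1\alpha_1\alpha_2\beta_2.
\end{gather*}
\begin{gather*}
\cN_5:\quad\xymatrix@C=1.1cm{
1\ar@<0.5ex>[r]^{\alpha_1}&2\ar@<0.5ex>[l]^{\beta_1}\ar@<0.5ex>[r]^{\alpha_2}&3\ar@<0.5ex>[l]^{\beta_2}\ar@<0.5ex>[r]^{\alpha_3}&4\ar@<0.5ex>[l]^{\beta_3}\ar@<0.5ex>[r]^{\alpha_4}&5\ar@<0.5ex>[l]^{\beta_4}}\\
\alpha_1\beta_1,\ \beta_4\alpha_4,\ \alpha_2\beta_2,\ \alpha_3\beta_3,\ \alpha_1\alpha_2\alpha_3\alpha_4,\ \beta_4\beta_3\beta_2\beta_1,\ \beta_2\alpha_2-\alpha_3\alpha_4\beta_4\beta_3,\\
\alpha_2\alpha_3\alpha_4\beta_4-\beta_1\alpha_1\alpha_2\alpha_3,\ \ \beta_3\beta_2\beta_1\alpha_1-\alpha_4\beta_4\beta_3\beta_2.
\end{gather*}
\begin{gather*}
\cD_m:\quad\vcenter{\xymatrix@C=1.2cm@R=0.7cm{
1\ar@<0.5ex>[r]^{\alpha_1}&3\ar@<0.5ex>[l]^{\beta_1}\ar@<0.5ex>[r]^{\mu_3}\ar@<0.5ex>[d]^{\beta_2}&4\ar@<0.5ex>[l]^{\nu_3}\ar@<0.5ex>[r]^{\mu_4}&\cdots\ar@<0.5ex>[l]^{\nu_4}\ar@<0.5ex>[r]^{\mu_{m-1}}&m\ar@<0.5ex>[l]^{\nu_{m-1}}\\
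&2\ar@<0.5ex>[u]^{\alpha_2}&&&}}\\
\alpha_1\beta_1,\ \alpha_2\beta_2,\ \alpha_2\beta_1\alpha_1,\ \beta_1\alpha_1\beta_2,\ \alpha_1\mu_3,\ \alpha_2\mu_3,\ \nu_3\beta_1,\ \nu_3\beta_2,\ \mu_3\nu_3-\beta_1\alpha_1,\\
\mu_i\mu_{i+1},\ \ \nu_{i+1}\nu_i,\ \ \nu_i\mu_i-\mu_{i+1}\nu_{i+1}\quad(3\leqslant i\leqslant m-2).
\end{gather*}
\end{definition}

The following identifications predate \cite{AW}, and are also the starting point there.

\begin{proposition}\label{prop:present}
For $p=2$, the basic algebra of $S(2,8)$ is $\cB_5\simeq\cL_5$ \textup{\cite[Section 4.1]{W}}, that of $S(3,4)$ is $\cM_4$ \textup{\cite[3.6]{DEMN}}, and that of $S(5,5)$ has $\cN_5$ as a block \textup{\cite[Proposition 3.8]{Xi}}. For odd $p$, we have $\cB_{p+1}\simeq\cD_{p+1}$ \textup{(\cite[3.4]{DEMN}; see also \cite{E} for $p=3$)}.
\end{proposition}

We first record the cycles which act as zero on bricks.

\begin{lemma}\label{lem:central}
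Every brick is annihilated by $\beta_2\alpha_2$ over $\cM_4$, by $\beta_1\alpha_1$ and $\alpha_3\beta_3$ over $\cL_5$, and by $\beta_1\alpha_1$ and all $\mu_i\nu_i$, $\nu_i\mu_i$ over $\cD_m$. In particular, it satisfies \eqref{eq:arm} on all three arms at the branch vertex.
\end{lemma}

\begin{proof}
In $\cM_4$, we have $\alpha_2\beta_2\alpha_2=\beta_1\alpha_1\alpha_2=0$ and $\beta_2\alpha_2\beta_2=\beta_2\beta_1\alpha_1=0$. So the cycle $\beta_2\alpha_2$ is killed on both sides by every arrow, and is central.

The listed cycles of $\cD_m$ are central for the same reason. Their products with arrows visibly contain a zero relation, except for $\mu_i\nu_i\mu_i$ and $\nu_i\mu_i\nu_i$. These vanish on replacing $\mu_i\nu_i$ by $\nu_{i-1}\mu_{i-1}$, or by $\beta_1\alpha_1$ if $i=3$.

In $\cL_5$, the element $\beta_1\alpha_1+\alpha_3\beta_3$ commutes with $\alpha_2$ and $\beta_2$ by the two relations of length three which are not monomials. Its products with all other arrows vanish by the relations of length two. So it is central and kills every brick. Its two summands are cycles at different vertices, hence each of them does so.
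\end{proof}

\begin{proposition}\label{prop:LM}
A brick over $\cL_5$ or $\cM_4$ has dimension at most $6$ at every vertex.
\end{proposition}

\begin{proof}
Let $M$ be a brick, $V:=M_2$ and $d:=\dim V$. By Corollary \ref{cor:star}, it is enough to assume $d>0$ and prove $d\leqslant6$. Name the first arrows of the three arms at $2$ as follows.
\[
\begin{array}{c|ccc}
&(a,b)&(a',b')&(a'',b'')\\\hline
\cL_5&(\alpha_2,\beta_2)&(\alpha_4,\beta_4)&(\beta_1,\alpha_1)\\
\cM_4&(\alpha_3,\beta_3)&(\beta_1,\alpha_1)&(\alpha_2,\beta_2)
\end{array}
\]
The first arm has length at most two, and the others have length one. Put $y:=ab$ and $z:=a'b'$. For both algebras, the relations and Lemma \ref{lem:central} show that on $M$
\[
ba=0,\quad b'a'=0,\qquad b'y=0,\quad ya'=0,\qquad b''a'=0,\quad b'a''=0,\qquad a''b''\in\{0,z\}.
\]
In particular, $y^2=z^2=yz=zy=0$. Applying Lemma \ref{lem:arm} to the three arms, and using \eqref{eq:between}, we get subspaces
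\[
C_1\subseteq C_2\subseteq C_3,\qquad U\in\{\im b',\ker a'\},\qquad X\in\{\im b'',\ker a''\}
\]
with $\im y\subseteq C_2\subseteq\ker y$. (For $\cM_4$, take $C_1=C_2=C_3$.) An endomorphism of $V$ which preserves these subspaces and commutes with $y$ and $z$ extends to $M$, and is therefore a scalar.

The relations above give $X\subseteq\ker z$ or $\im z\subseteq X$. Let $s:=\rank z$ and $c:=\dim C_2$. We choose one more subspace $J$.
\begin{itemize}
\item If $U=\im b'$, put $J:=\ker y\cap\ker z$ and $j:=d-\dim J$. Then $\im z\subseteq U\subseteq J$.
\item Otherwise, put $J:=\im y+\im z$ and $j:=\dim J$. Then $J\subseteq U\subseteq\ker z$.
\end{itemize}
In both cases $\im y+\im z\subseteq J\subseteq\ker y\cap\ker z$, and the dimensions of the two subspaces enclosing $U$ differ by $d-j-s$. Starting from $\End_\F(V)$, we impose the following conditions in order, and estimate their costs by Lemma \ref{lem:count}.
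\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l|c}
\text{Condition}&\text{Cost at most}&\text{Part of the lemma}\\\hline
\text{preserve }J&j(d-j)&(1)\\
\text{commute with }z&s(d-s)&(2)\\
\text{preserve }U&\frac14(d-j-s)^2&(1)\\
\text{preserve }X&\frac14(d-s)^2&(1)\\\hline
\text{commute with $y$ and preserve }C_2&c(d-c)&(3)\\
\text{preserve $C_1$ and }C_3&\frac14c^2+\frac14(d-c)^2&(1)
\end{array}
\]
The first four bounds and the last two bounds add up, respectively, to
\[
\frac{3d^2}{5}-\frac{(5j-2d)^2}{40}-\frac{(j-2s)^2}{8}
\qquad\text{and}\qquad
\frac{3d^2}{8}-\frac{(d-2c)^2}{8}.
\]
Only scalars satisfy all the conditions. Hence $1\geqslant\bigl(1-\frac35-\frac38\bigr)d^2=d^2/40$, and $d\leqslant6$.
\end{proof}

\begin{proposition}\label{prop:D}
A brick over $\cD_m$ has dimension at most $2$ at every vertex.
\end{proposition}

\begin{proof}
Let $M$ be a brick and $V:=M_3$. As before, it is enough to assume $d:=\dim V>0$ and prove $d\leqslant2$. Put $z:=\beta_2\alpha_2$. The other two cycles of length two at $3$ act as zero. Lemma \ref{lem:arm} gives a subspace $X$ for the arm ending at $1$, a subspace $U$ with $\im z\subseteq U\subseteq\ker z$ for the arm ending at $2$, and a chain $\mathcal C$ for the arm ending at $m$. An endomorphism of $V$ which preserves all of these and commutes with $z$ is a scalar.

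Put $J:=\im\nu_3+\im z$. Since $\nu_3z$, $z^2$, $\nu_3\mu_3$ and $z\mu_3$ act as zero, we have $J\subseteq\ker z\cap\ker\mu_3$. Every term of $\mathcal C$ lies in $\im\nu_3$ or contains $\ker\mu_3$, so $\mathcal C\cup\{J\}$ is still a chain. The endomorphisms preserving it form a space of dimension at least $d(d+1)/2$. By Lemma \ref{lem:count}, commuting with $z$ and preserving $U$ together cost at most $d^2/4$, and preserving $X$ costs at most $d^2/4$. Hence
\[
1\geqslant\frac{d(d+1)}2-\frac{d^2}4-\frac{d^2}4=\frac d2.\qedhere
\]
\end{proof}

For $\cN_5$, Aoki and Wang pass to a gentle subquotient and apply a result of Plamondon \cite{P}. The corresponding bricks can be written down directly.

\begin{proposition}\label{prop:N}
The algebra $\cN_5$ has infinitely many pairwise non-isomorphic bricks.
\end{proposition}

\begin{proof}
For $\lambda\in\F^\times$, let $M^\lambda$ have the spaces $\F,\F^2,\F^2,\F^2,\F$ at $1,\ldots,5$. Let $\alpha_2$ and $\beta_3$ be the identity, let $\beta_2$ and $\alpha_3$ be zero, and put
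\[
\alpha_1=\begin{pmatrix}0&1\end{pmatrix},\quad
\beta_1=\begin{pmatrix}1\\0\end{pmatrix},\quad
\alpha_4=\begin{pmatrix}0\\\lambda\end{pmatrix},\quad
\beta_4=\begin{pmatrix}1&0\end{pmatrix}.
\]
Then $\alpha_1\beta_1=0=\beta_4\alpha_4$, and every path in the other relations contains $\beta_2$ or $\alpha_3$. So $M^\lambda$ is an $\cN_5$-module. In terms of matrix units, $\beta_1\alpha_1=E_{12}$ and $\alpha_4\beta_4=\lambda E_{21}$.

A homomorphism $M^\lambda\to M^\kappa$ has the same matrix $\varphi$ at the vertices $2,3,4$, and is determined by $\varphi$ because $\alpha_1$ and $\beta_4$ are injective. The equations $E_{12}\varphi=\varphi E_{12}$ and $\lambda E_{21}\varphi=\kappa\varphi E_{21}$ force $\varphi$ to be a scalar, which is zero unless $\lambda=\kappa$.
\end{proof}

\subsection{The classification of $\tau$-tilting finite Schur algebras}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
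Let $p=2$. For $S(3,4)$, the bound follows from Propositions \ref{prop:present} and \ref{prop:LM}. For $r\in\{8,17,19\}$, every label of $S(2,r)$ has the form $2^eu$ with $u\in\{1,3,5,7,9\}$. As $e$ is constant on a block, each block has at most five simple modules. By \eqref{eq:quotient}, its basic algebra is a quotient of $\cB_5\simeq\cL_5$, and Proposition \ref{prop:LM} applies again.

Let $p\geqslant5$ and $r\leqslant p^2+p-1$. By \eqref{eq:size} and \eqref{eq:quotient}, the basic algebra of each block of $S(2,r)$ is a quotient of $\cB_{p+1}\simeq\cD_{p+1}$. The bound follows from Proposition \ref{prop:D}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Statements (1), (2) and (4) follow from Theorem \ref{thm:bound} and Proposition \ref{prop:brick} (2). For $p=2$ and $n\geqslant5$, the algebra $S(n,5)$ is Morita equivalent to $S(5,5)$. It has infinitely many bricks by Propositions \ref{prop:present} and \ref{prop:N}, so (3) follows from Proposition \ref{prop:brick} (1).
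\end{proof}

All other Schur algebras are covered by \cite{W}. The resulting list is displayed in \cite[Appendix A]{AW}.

\subsection{$\tau$-tilting finiteness of blocks of $S(2,r)$}

We also recover the second theorem of \cite{AW}, which we state in terms of the number of simple modules.

\begin{theorem}[{\cite{AW}}]
A block of $S(2,r)$ with $k$ simple modules is $\tau$-tilting finite if and only if either $p=2$ and $k\leqslant5$, or $p$ is odd and $k\leqslant p+1$.
\end{theorem}

\begin{proof}
In the stated range, $\cB_k$ is a quotient of $\cL_5$ or $\cD_{p+1}$. Its bricks have bounded length by Propositions \ref{prop:LM} and \ref{prop:D}, so it is $\tau$-tilting finite.

For the converse we find a square in the quiver, as in \cite{AW,W}. Write $h-1=\sum s_ip^i$ and $h'-1=\sum t_ip^i$ in base $p$. By \cite[Proposition 3.1]{EH2}, there are arrows in both directions between $h$ and $h'$ if, for some $i$, we have $s_i+t_i=p-2$ and $|s_{i+1}-t_{i+1}|=1$, and all other digits agree. For $p=2$, the values $h-1=0,2,10,8$ thus form a square for $S(2,10)$, which has six simple modules. For odd $p$, the digit sequences
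\[
(s_0,s_1,s_2)=(p-2,p-3,0),\quad(0,p-2,0),\quad(0,0,1),\quad(p-2,1,1)
\]
form a square for $S(2,p^2+2p-2)$, in a block with at most $p+2$ simple modules by \eqref{eq:size}.

Orient the square alternately, and kill all other vertices and arrows. No path of length two remains, so the quotient is a path algebra of type $\widetilde{\mathbb A}_3$, which has infinitely many bricks. By \eqref{eq:quotient}, so does every $\cB_k$ outside the stated range.
\end{proof}

\end{document}
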